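\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Scaling of Entanglement-Assisted Communication in Multi-Mode Amplified Fiber Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pre-shared entanglement lets the capacity of an amplified fiber link grow with the logarithm of the number of modes. In the known scheme, the coefficient of this logarithm decays with the number of spans, and neither the entanglement nor the amplifier noise in the fiber is budgeted. We optimize over all phase-insensitive Gaussian amplifier chains, with arbitrary crosstalk, under limits on launch power, total power in the fiber, and entanglement. We determine the resulting capacity up to a doubly logarithmic term. With the resources of the known scheme, the optimal coefficient does not vanish with distance. For long links whose total power is held at the launch level, we determine the capacity up to a factor tending to one. In that regime entanglement can at most double it.
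\end{abstract}

\section{Introduction}

Long-haul networks increasingly gain throughput by spreading a limited optical power over more modes. Each mode then carries fewer photons, which is the regime where quantum information processing is expected to help. Whether it helps in an amplified link depends on the amplifiers, because their noise also uses up the power that the fiber can carry.

The logarithmic advantage of entanglement on a weak and noisy mode was analyzed in \cite{guha,shi}. Amplifier gains for unassisted single-mode links were optimized in \cite{jarzyna,rosati}, and in \cite{lukanowski} for phase-sensitive amplifiers. The work \cite{rosati} also showed that joint detection alone gives logarithmic growth in an unamplified fiber. More recently, \cite{poplawska,gao} obtained the unassisted capacity of a given multi-mode Gaussian channel. Capacities with limited entanglement are known for the quantum-limited amplifier \cite{qi}, and for pure loss \cite{whg} given an entropy inequality whose proof was recently announced \cite{epni}. Neither case covers a link with both loss and amplifier noise.

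The closest work is that of Sekav\v{c}nik and N\"otzel \cite{source}. They consider $M$ uncoupled modes with launch power $P$, end-to-end transmissivity $a$ and noise $\nu$, under two fixed gain rules. When the amplifiers restore the signal, they derive the approximation
\begin{equation}\label{eq:old}
C_E\approx \tfrac{a}{1+\nu}\,P\ln M ,
\end{equation}
while the unassisted capacity saturates. They leave crosstalk, entanglement consumption and the design of multi-mode amplifiers open.

In this work we treat these three questions together. Consider $K$ spans of transmissivity $\tau$, and put
\begin{equation}
\eta=\tau^K,\qquad \gamma=1/\tau-1,\qquad \Lambda=K\gamma .
\end{equation}
Signal restoration gives the coefficient $1/(1+\Lambda)$ in \eqref{eq:old}. We raise it to $\max\{\tau,2\eta\}$ with the same launch power, peak power and entanglement, and prove that this value is optimal. The improvement is a factor of at least $1+(K-1)(1-\tau)$. It is a special case of Theorem~\ref{th:opt}, which holds for all budgets. Theorem~\ref{th:fixed} gives the return per unit of entanglement on a fixed link, and Theorem~\ref{th:long} solves long links under a tight power limit.

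Throughout, propagation is linear, the link is known at both ends, and the entanglement has been distributed beforehand.

\section{System Model}

We measure information and entanglement in nats. The fiber offers $M$ modes per second, and powers are counted in photons per second. A thermal mode with $x$ photons has entropy
\begin{equation}\label{eq:g}
g(x)=(x+1)\ln(x+1)-x\ln x=\int_0^1\!\ln\big(1+\tfrac xt\big)dt .
\end{equation}
The function $g$ is concave, with $g'(x)=\ln(1+1/x)$. For $0<c\le1$ and $y\ge0$,
\begin{align}
c\,g(x)&\le g(cx)\le c\,g(x)+cx\ln(1/c),\label{eq:gc}\\
x\ln(1/x)&\le g(x)\le (y+1)x+e^{-y}.\label{eq:gy}
\end{align}
For \eqref{eq:gc}, split the integral for $g(cx)$ at $t=c$. For the upper bound in \eqref{eq:gy}, use the tangent at $e^{-y}$. We write $H=Mg(P/M)$ and $\ell(x)=-\ln(1-x)$.

\subsection{Fiber link with optical amplifiers}

A field has the photon matrix $N$ with entries $\langle a_j^\dagger a_i\rangle$. A phase-insensitive Gaussian channel $(G,Y)$ multiplies amplitudes by the matrix $G$ and maps $N$ to $GNG^\dagger+Y$, where
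\begin{equation}\label{eq:cp}
Y\ge0,\qquad Y+1\ge GG^\dagger .
\end{equation}
The link consists of $K\ge2$ pure-loss spans with $0<\tau<1$. Between spans $j$ and $j+1$ sits an arbitrary channel $(G_j,Y_j)$, which we call a node. Nodes include mode-selective gain and mode mixing, and they absorb any crosstalk or additional mode-dependent loss of the spans. An amplifier after the last span is part of the decoder, so active receivers are covered too.

Let $N_j$ be the photon matrix entering span $j$, averaged over messages, and let $N=N_1$. We impose
\begin{equation}
\Tr N\le P,\qquad \Tr N_j\le W\quad\text{for all }j,
\end{equation}
with $W\ge P$. The limit $W$ counts both signal and noise.

The link up to the end of span $k$ is a channel $(X_k,Z_k)$. We abbreviate $(X,Z)=(X_K,Z_K)$ and denote the eigenvalues of $Z$ by $\nu_i$. Since $Z\le\tau N_K$, we have $\sum_i\nu_i\le W$.

\subsection{Capacities}

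A code of duration $T$ uses at most $TM$ modes and a shared pure state with entanglement entropy at most $TE$. The nodes may act jointly on all these modes. We let $C^*(E)$ be the supremum, over nodes and codes obeying the power limits, of the rates achievable with vanishing error as $T\to\infty$. Our upper bounds are homogeneous in $(M,P,W,E)$, so we suppress $T$.

We use three known results.
\begin{itemize}
\item[(F1)] A state with photon matrix $N$ has entropy at most $\Tr g(N)$. For a phase-insensitive Gaussian channel and given $N$, the mutual information between the output and a purification of the input is largest for the phase-invariant Gaussian input \cite{hw}.
\item[(F2)] For a channel $(X,Z)$ with output $B$ and any reference $R$, $S(RB)\ge\Tr g(Z)$. This is the minimum output entropy theorem \cite{ghg}, applied to the channel tensored with the identity. The unassisted capacity $C_J$ is the maximum of $\Tr g(XNX^\dagger+Z)-\Tr g(Z)$ over $\Tr N\le P$ \cite{ghg}.
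\item[(F3)] On a mode with $n$ input photons, the mutual information $I(R;B)$ produced by a two-mode squeezed vacuum is achievable with $g(n)$ nats of entanglement \cite{shor,holevo}.
\end{itemize}

Given a code, let $A$ be the input and $R$ the receiver's share of the entanglement. Decompose the state of $RA$ for each message into pure states. Let the classical variable $U$ record the message and the pure state. By concavity of entropy,
\begin{equation}
s:=S(R|U)=S(A|U)\le\min\{E,H\}.
\end{equation}
Because $R$ is independent of the message, the Holevo bound and Fano's inequality bound the rate by $I(UR;B)$.

\subsection{Two properties of the link}

Define $\kappa_k(t)=X_k^\dagger(Z_k+t)^{-1}X_k$, which decreases in $t>0$.

\begin{lemma}\label{lem:chain}
For $1\le k\le K$, we have $\kappa_K(\tau^{K-k})\le\kappa_k(1)\le\tau$. Moreover, $\kappa_K(t)\le\eta/t$ for $t\le\eta/\tau$, and
\begin{equation}\label{eq:dom}
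XX^\dagger\le\eta+\tau Z .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $0<t\le1$, \eqref{eq:cp} gives $Y_k+t\ge tG_kG_k^\dagger$. Hence
\[
Z_{k+1}+\tau t\ge\tau G_k(Z_k+t)G_k^\dagger .
\]
Since $X_{k+1}=\sqrt\tau G_kX_k$, this implies $\kappa_{k+1}(\tau t)\le\kappa_k(t)$. Iterate, using $\kappa_1(t)=\tau/t$. Inequality \eqref{eq:dom} restates $\kappa_K(\eta/\tau)\le\tau$.
\end{IEEEproof}

Now work in the eigenbasis of $Z$. Suppose that
\begin{equation}\label{eq:normal}
XX^\dagger\le\mathrm{diag}\big(u_i(1+\nu_i)\big),\qquad 0<u_i\le1 .
\end{equation}
Then $X=\mathrm{diag}(\sqrt{u_i(1+\nu_i)})\,Q$ with $\|Q\|\le1$. The link therefore equals the passive channel $(Q,0)$, followed in each mode by a loss $u_i$ and a quantum-limited amplifier of gain $1+\nu_i$.

Keep $Q$, $Z$ and the code fixed, let $\mathbf u$ vary in $[0,1]^M$, and set
\[
\sigma(\mathbf u)=S(RB|U)-\Tr g(Z).
\]
Then $\sigma(0)=s$, and $\sigma\ge0$ by (F2). With $\chi=S(B)-\Tr g(Z)$,
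\begin{equation}\label{eq:rate}
I(UR;B)=\chi+s-\sigma(\mathbf u).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\mathbf u^x$ arise from $\mathbf u$ by multiplying the entries in a set $\mathcal T$ by $x$. Then $\sigma(\mathbf u^x)$ is concave in $x\in[0,1]$.
\end{lemma}

For pure loss without a reference, concavity was proved in \cite{lupu}. We need it with amplifier noise and a reference, and use a symmetrization of the kind that underlies Han's inequality.

\begin{IEEEproof}
Fix a value of $U$ and an integer $l$. After the losses $u_i$, split each mode of $\mathcal T$ evenly into $l$ modes using vacuum ancillas. Amplify each part with gain $1+\nu_i$, obtaining blocks $B^1,\dots,B^l$. Let $R'$ comprise $R$ and the outputs outside $\mathcal T$. The state is invariant under permutations of the blocks. By strong subadditivity, $\phi(j)=S(R'B^1\cdots B^j)$ is thus concave in $j$.

Passive mixing commutes with amplifiers of equal gain. A unitary on the first $j$ blocks can therefore collect their signal in one block and leave $j-1$ independent thermal blocks. This shows
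\[
\phi(j)=\sigma(\mathbf u^{j/l})+\Tr g(Z)+(j-1)\textstyle\sum_{i\in\mathcal T}g(\nu_i),
\]
which also holds for $j=0$. Concavity at rational $x$ follows. Finally, $S(RB)$ is the entropy of finitely many environment modes of bounded energy, so it is continuous in $x$. Averaging over $U$ completes the proof.
\end{IEEEproof}

\section{Results and Discussion}

We first keep the amplifiers fixed, then optimize them, and finally tighten the power limit.

\subsection{Amplifying with a fixed gain rule}

\begin{theorem}\label{th:fixed}
Fix any link and let $\kappa=\|\kappa_K(1)\|$. Its capacity with launch power $P$ and entanglement rate $E$ satisfies
\begin{equation}
C(E)\le C_J+\kappa\min\{E,H\}.
\end{equation}
For $M$ uncoupled modes with transmissivity $a$ and noise $\nu$, we have $\kappa=a/(1+\nu)$ and
\begin{equation}\label{eq:fixedlow}
C(E)\ge C_J+\kappa\,(1-2P/H)\min\{E,H\}.
\end{equation}
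\end{theorem}

For $E\ge H$ this is \eqref{eq:old} with an explicit error term, since $H=P\ln(M/P)+O(P)$ for $M\ge P$. For fixed $E$ and $\nu>0$ it gives the exact limit
\begin{equation}
\lim_{M\to\infty}C(E)=aP\ln(1+1/\nu)+\kappa E .
\end{equation}
Each ebit buys at most $\kappa$ bits. The unbounded growth in \eqref{eq:old} thus requires an unbounded supply of entanglement.

\subsubsection{Derivation}
Condition \eqref{eq:normal} holds with all $u_i=\kappa$. Lemma~\ref{lem:conc} and $\sigma\ge0$ give $\sigma(\mathbf u)\ge(1-\kappa)s$. Also $\chi\le C_J$ per use, by (F1), subadditivity and concavity. Now \eqref{eq:rate} yields the upper bound.

For the lower bound, send half of a two-mode squeezed vacuum with $n=P/M$ photons. The environment consists of the lost light, with $(1-\kappa)n$ photons, and the amplifier's idler, with $\nu+\nu\kappa n$ photons. By subadditivity and $\nu g'(\nu)\le1$,
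\[
S(RB)\le g((1-\kappa)n)+g(\nu)+\kappa n .
\]
Moreover, $g(n)-g((1-\kappa)n)\ge\kappa ng'(n)\ge\kappa(g(n)-n)$. So $I(R;B)$ exceeds the unassisted rate $g(an+\nu)-g(\nu)$ by at least $\kappa(g(n)-2n)$. Applying (F3) to a fraction $\min\{E,H\}/H$ of the modes proves \eqref{eq:fixedlow}.

\subsubsection{Restoring the signal}
Let the first amplifier have gain $b$ and all later ones gain $1/\tau$. A mode launched with $n$ photons enters span $j\ge2$ with
\begin{equation}\label{eq:count}
b\tau n+b-1+(j-2)\gamma
\end{equation}
photons. Hence $a=b\tau^2$, $1+\nu=\tau(b+(K-1)\gamma)$, and
\begin{equation}\label{eq:kb}
\kappa=\frac{\tau b}{b+(K-1)\gamma}.
\end{equation}
The rule $G_1$ of \cite{source} is $b=1/\tau$. It has $\kappa=1/(1+\Lambda)$ and peak power $W=P+(K-1)\gamma M$.

The noise formula in \cite{source} does not re-amplify the noise of earlier amplifiers, and gives the more optimistic value $\kappa=\tau/(2-\tau^{K-1})$. We use the full recursion, as in \cite{rosati}. The coefficient obtained next exceeds both values.

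\subsection{Amplifying with optimal gains}

\begin{theorem}\label{th:opt}
Let $M\ge P$. Put $h=\ln(M/P)$, $h_a=\ln(\min\{M,W\}/P)$, $b=(1+\Lambda)(1+h_a)$, and
\begin{multline}\label{eq:F}
F=\max_{0\le x\le1}\Big[\eta(1-x)h+(\tau-\eta)\min\{\tfrac EP,\,xh_a\}\\
+\eta\min\{\tfrac EP,\,xh_a+(1-x)h\}\Big].
\end{multline}
Then
\begin{equation}
F-\tau(6+\ln b)\le C^*(E)/P\le F+8\tau .
\end{equation}
\end{theorem}

Here $x$ is the share of the launch power sent into amplified modes. The two extreme cases are
\[
F=\eta h\quad(E=0),\qquad F=\max\{\tau h_a,2\eta h\}\quad(E\ge H).
\]
With the budgets of the rule $G_1$, namely $E=H$ and $W=P+(K-1)\gamma M$, we obtain as $M\to\infty$
\begin{equation}\label{eq:new}
C^*=\max\{\tau,2\eta\}\,P\ln M+O(\ln\ln M).
\end{equation}
For twenty spans of $10$\,dB, the coefficient rises from $1/181$ to $1/10$. The optimal link puts a large gain early, a principle also found for unassisted links in \cite{rosati}. It pays for this gain by amplifying only some of the modes. The signal then exceeds its launch level, but the total power stays within $W$.

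\subsubsection{Derivation of the lower bound}
If $W<2bP$, then $h_a<\ln2b$, so the bracket in \eqref{eq:F} at $x=0$ is at least $F-\tau\ln2b$. Switching off all amplifiers and applying \eqref{eq:fixedlow}, \eqref{eq:gc} and \eqref{eq:gy} achieves that bracket up to $2\eta$. This proves the claim in this case.

Otherwise, launch power $xP$ into $m=\min\{M,W\}/(4b)$ modes, amplified as in \eqref{eq:count}. Launch the remaining power into the other modes and leave them unamplified. Since $\Lambda\le b$, the power in any span is at most $bP+2bm\le W$.

Give $E_1=\min\{E,xPh_a\}$ to the amplified modes. By \eqref{eq:kb}, they have $\tau(1-\Lambda/b)\le\kappa\le\tau$. By \eqref{eq:gy}, their input entropy is at least $xP(h_a-\ln4b)$. According to \eqref{eq:fixedlow} they achieve at least
\[
\tau E_1-\tau P(1+\ln4b+2x).
\]
The other modes number at least $M/2$, so their input entropy is $H_2\ge(1-x)P(h-\ln2)$. They achieve at least
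\[
\eta H_2+\eta\min\{E-E_1,H_2\}-2\eta(1-x)P .
\]
At the maximizing $x$, the sum is at least $PF-\tau P(\ln b+3+4\ln2)$, and $3+4\ln 2<6$.

\subsubsection{Derivation of the upper bound}
Put $\theta_i=\nu_i/(1+\nu_i)$, so that $\sum_i\theta_i\le\min\{M,W\}$. By \eqref{eq:dom}, condition \eqref{eq:normal} holds with
\[
u_i=\theta_i\tau+(1-\theta_i)\eta .
\]
Move $Q$ into the encoder, which does not increase the launch power, and define $A$ and $U$ for the new encoder. Let $n_i$ be the input photon numbers, and set
\[
H_a=\textstyle\sum_i\theta_ig(n_i),\qquad H_p=\sum_i(1-\theta_i)g(n_i).
\]
Then $s\le\min\{E,H_a+H_p\}$.

Let $\mathcal S$ be a random set containing each mode $i$ independently with probability $\theta_i$, and let $1_{\mathcal S}$ be its indicator vector. Apply Lemma~\ref{lem:conc} to one mode at a time, then to all modes, and then to $\mathcal S^c$:
\begin{align*}
\sigma(\mathbf u)&\ge\mathbb E\,\sigma(\tau1_{\mathcal S}+\eta1_{\mathcal S^c})\\
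&\ge(1-\tau)s+\tau\,\mathbb E\,\sigma(1_{\mathcal S}+\tfrac\eta\tau1_{\mathcal S^c})\\
&\ge(1-\tau)s+(\tau-\eta)\,\mathbb E\,\sigma(1_{\mathcal S}).
\end{align*}
At $\mathbf u=1_{\mathcal S}$, strong subadditivity, purity of $RA$ given $U$, and (F2) give
\begin{align*}
s-\sigma(1_{\mathcal S})&=\textstyle\sum_{\mathcal S}g(\nu_i)-S(B_{\mathcal S}|RU)\\
&\le\textstyle\sum_{\mathcal S}g(\nu_i)-S(B_{\mathcal S}|RA_{\mathcal S^c}U)\\
&\le S(A_{\mathcal S}|U)\le\textstyle\sum_{\mathcal S}g(n_i).
\end{align*}
The left side is also at most $s\le E$. Therefore
\begin{equation}\label{eq:ent}
s-\sigma(\mathbf u)\le\eta\min\{E,H_a+H_p\}+(\tau-\eta)\min\{E,H_a\}.
\end{equation}

It remains to bound $\chi$. By subadditivity, mode $i$ contributes at most
\[
g(\nu_i+(\eta+\tau\nu_i)n_i)-g(\nu_i)\le g(\nu_i+\eta n_i)-g(\nu_i)+\tau n_i .
\]
The difference on the right is at most $g(\eta n_i)$, and also at most $\eta n_ig'(\nu_i)=\eta n_i\ln(1/\theta_i)$. Weight these two bounds by $1-\theta_i$ and $\theta_i$. Using \eqref{eq:gc} and $\eta\le\tau^2$, we get
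\begin{equation}\label{eq:chi}
\chi\le\eta H_p+P\big(\eta\ln\tfrac1\eta+\tfrac\eta e+\tau\big)\le\eta H_p+3\tau P .
\end{equation}
Finally, define $x$ by $xP=\sum_i\theta_in_i$. From \eqref{eq:gy} with $y=h_a$ and $y=h$,
\[
H_a\le xP(h_a+1)+P,\qquad H_p\le(1-x)P(h+1)+P .
\]
Inserting these bounds and \eqref{eq:ent}, \eqref{eq:chi} into \eqref{eq:rate} gives $I(UR;B)\le P(F+3\eta+5\tau)$, as required.

\subsection{Amplifying under a tight power limit}

The rule $G_2$ of \cite{source} keeps the total power at the launch level, so that $W=P$. On long links the capacity can then be smaller than the error terms of Theorem~\ref{th:opt}, and a finer result is needed.

\begin{theorem}\label{th:long}
Let $\tau\ge\tau_0>0$ and $M\ge W\ln2/\Lambda$. As $\epsilon=\sqrt{W/(\Lambda P)}\to0$,
\begin{equation}\label{eq:long}
C^*(E)=(1+O(\epsilon))\Big[(\ln2)^2\frac W\Lambda+\eta H+\eta\min\{E,H\}\Big].
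\end{equation}
The implied constant depends only on $\tau_0$. In particular, $C^*(E)\le(2+O(\epsilon))\,C^*(0)$ for every $E$.
\end{theorem}

The first term is the heterodyne rate of amplified modes operated at a signal-to-noise ratio of one. Such constant-power chains, and the existence of a most efficient operating point, are known from submarine systems \cite{bononi}. The new statement is that coupled modes, joint detection and entanglement together add only the other two terms.

Below we use $\epsilon\ge\Lambda^{-1/2}$ and $e^{-\Lambda}\le\eta\le e^{-\tau\Lambda}$, as well as the increasing function $w(n)=\tau(1+n)/(1+\tau n)$. Since $w=1-\gamma/(n+1/\tau)$ and $1/w=1+\gamma/(1+n)$,
\begin{equation}\label{eq:w}
e^{-\gamma/n}\le w(n)\le e^{-\gamma/(n+1/\tau)} .
\end{equation}

\subsubsection{Derivation of the lower bound}
Amplify $m=W\ln2/\Lambda$ modes and launch $\epsilon P$ into them, so that each has $n_1=1/(\epsilon\ln2)$ photons. Launch the rest into the unamplified modes. Use the gains $(1+n_{j+1})/(1+\tau n_j)\ge1$, where
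\[
n_j=\big(1-(1-\epsilon)\tau^{j-1}\big)\Lambda/\ln2\qquad(j\ge2)
\]
is the photon number entering span $j$. The total power is at most $W$.

The gains telescope, and the heterodyne rate of an amplified mode is
\[
\ln\Big(1+\frac{an_1}{1+\nu}\Big)=\ell\Big(\frac{n_1}{1+n_1}\prod_{j=1}^Kw(n_j)\Big).
\]
Use \eqref{eq:w} and $1/(1-z)\le1+z/\epsilon$ for $0\le z\le1-\epsilon$. The negative logarithm of the argument of $\ell$ is then at most
\[
\frac1{n_1}+\sum_j\frac\gamma{n_j}\le\Big(1+\frac\epsilon\tau+\frac1{\epsilon\Lambda}\Big)\ln2=(1+O(\epsilon))\ln2 .
\]
These modes therefore achieve $(1-O(\epsilon))\,m\ln2$.

The other modes have input entropy $H_2\ge(1-\epsilon)H-mg(P/M)$, where $P/M\le\Lambda/\ln2$. By \eqref{eq:fixedlow} they achieve $\eta H_2+\eta\min\{E,H_2\}-2\eta P$. This is at least $(1-\epsilon)(\eta H+\eta\min\{E,H\})-O(\eta W)$, which proves the lower bound.

\subsubsection{Derivation of the upper bound}\mbox{}

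\emph{Step 1: separating the quiet modes.}
Call an output mode quiet if $\nu_i\le\eta/\Lambda$, and noisy otherwise. There are at most $r=W\Lambda/\eta$ noisy modes. Put $\lambda=\eta(1+1/\Lambda)$. By \eqref{eq:dom}, condition \eqref{eq:normal} holds with $u_i=\lambda$ on the quiet modes and $u_i=1$ on the noisy ones. Here $U$ refers to the true input, before $Q$.

Let $B_0$ and $B_1$ be the quiet and noisy outputs, with the corresponding quantities $\chi_0$ and $\chi_1$. Lemma~\ref{lem:conc} gives $\sigma(\mathbf u)\ge(1-\lambda)\sigma(1_{\rm noisy})$. Also $\chi\le\chi_0+\chi_1$ and $I(UR;B_1)=\chi_1+s-\sigma(1_{\rm noisy})$. Hence
\begin{equation}\label{eq:split}
I(UR;B)\le\chi_0+\lambda s+\lambda\chi_1+(1-\lambda)I(UR;B_1).
\end{equation}
By \eqref{eq:dom}, the quiet modes receive at most $\lambda P$ signal photons. Subadditivity of $g$ and \eqref{eq:gc} then give
\[
\chi_0\le Mg(\lambda P/M)\le\lambda H+O(W/\Lambda^2).
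\]
It now suffices to bound both $\chi_1$ and $I(UR;B_1)$ by $(1+O(\ln\Lambda/\Lambda))(\ln2)^2W/\Lambda$.

\emph{Step 2: passing to Gaussian inputs.}
Let $(\hat X,\hat Z)$ be the channel to $B_1$. Define
\[
\hat\kappa(t)=\hat X^\dagger(\hat Z+t)^{-1}\hat X\le\kappa_K(t),\qquad\hat\kappa=\hat\kappa(1).
\]
These matrices have rank at most $r$. By (F1) and \eqref{eq:g},
\begin{equation}\label{eq:chibar}
\chi_1\le\bar\chi:=\int_0^1\ln\det\big(1+N\hat\kappa(t)\big)\,dt .
\end{equation}
Log-determinant representations of Gaussian entropies also appear in \cite{rubboli}.

By data processing and (F1), $I(UR;B_1)$ is at most the mutual information for a purified Gaussian input with photon matrix $N$. Write the channel as the passive channel $((1+\hat Z)^{-1/2}\hat X,0)$ followed by quantum-limited amplifiers. Let $D_1$ be the lost light and $D_2$ the idlers.

The Gaussian input is a mixture of coherent states. For each of them, $D_1$ and $D_2$ are independent and $S(D_2)=\Tr g(\hat Z)$. Concavity of conditional entropy gives $S(D_2|D_1)\ge\Tr g(\hat Z)$. Thus $I(UR;B_1)\le\bar\chi+d$, where
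\[
d=\Tr g(N)-\Tr g\big(N^{1/2}(1-\hat\kappa)N^{1/2}\big)\ge0 .
\]

\emph{Step 3: cutting the link.}
Let $k$ be the largest integer with $\tau^{K-k}\le\Lambda^{-2}$. Since $\gamma\le\ln(1/\tau)/\tau$, we have $k\gamma=\Lambda-O(\ln\Lambda)$. Put $\tilde\kappa=\kappa_k(1)$. Lemma~\ref{lem:chain} bounds $\hat\kappa(t)$ by $\tilde\kappa$ for $t\ge\tau^{K-k}$, by $1$ for $t\ge\eta$, and by $\eta/t$ for $t\le\eta$. Using the rank bound in the last range,
\[
\bar\chi\le\ln\det(1+N\tilde\kappa)+P/\Lambda^2+\eta\,r\,g(P/r).
\]

Let $\delta=\Lambda^{-3}$, and let a superscript $>$ denote the part of a matrix with eigenvalues above $\delta$. Replacing $\tilde\kappa$ by $\tilde\kappa^>$ above costs at most $\delta P$. For $d$ we use two determinant inequalities, valid for $N,N'\ge0$ and $0\le\Delta<1$:
\begin{align*}
\det(1+N+N')&\le\det(1+N)\det(1+N'),\\
\det(t+N(1-\Delta))&\ge\det(1-\Delta)\det(t+N).
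\end{align*}
Through \eqref{eq:g}, the first separates $\hat\kappa-\hat\kappa^>$ and the second treats $\hat\kappa^>$. They give
\[
d\le-\ln\det(1-\hat\kappa^>)+r\,g(\delta P/r).
\]
Since $\hat\kappa\le\tilde\kappa$, monotonicity of eigenvalues lets us replace $\hat\kappa^>$ by $\tilde\kappa^>$. By \eqref{eq:gy} and $\ln(r/W)=O(\Lambda)$, all remainder terms are $O(W/\Lambda^2)$. So $\bar\chi+d\le\Phi+O(W/\Lambda^2)$, with
\[
\Phi=\ln\det(1+N\tilde\kappa^>)-\ln\det(1-\tilde\kappa^>).
\]

\emph{Step 4: multiplying the spans.}
We bound $\Phi$ by majorization, as is done for classical multi-antenna relay chains \cite{rong}. Let $q$ be the rank of $\tilde\kappa^>$. If $q=0$, then $\Phi=0$. Otherwise write
\[
\tilde\kappa^>=\Xi^\dagger\Xi,\qquad\Xi=\Pi(1+Z_k)^{-1/2}X_k ,
\]
where the $q$ orthonormal rows of $\Pi$ select the leading singular directions. Put $\Omega=1+\Xi N\Xi^\dagger$ and $V=\Omega^{-1/2}\Xi(1+N)^{1/2}$. Then
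\[
1-VV^\dagger=\Omega^{-1/2}(1-\Xi\Xi^\dagger)\Omega^{-1/2}.
\]
Hence the eigenvalues $v_1\ge\dots\ge v_q$ of $VV^\dagger$ lie in $[\delta,1)$, and $\Phi=\sum_i\ell(v_i)$.

Now factor $V=\Gamma_kL_k\cdots\Gamma_1L_1$, where $L_j=w(N_j)^{1/2}$ and
\begin{align*}
\Gamma_j&=(1+N_{j+1})^{-1/2}G_j(1+\tau N_j)^{1/2}\qquad(j<k),\\
\Gamma_k&=\Omega^{-1/2}\,\Pi\,(1+Z_k)^{-1/2}(1+\tau N_k)^{1/2}.
\end{align*}
For $j<k$, \eqref{eq:cp} shows $\|\Gamma_j\|\le1$. From $\tau N_k=X_kNX_k^\dagger+Z_k$ we get $\Gamma_k\Gamma_k^\dagger=1$.

Let $n_{j,i}$ be the $i$-th largest eigenvalue of $N_j$, and put $y_i=1/\tau+\frac1k\sum_{j\le k}n_{j,i}$. By Horn's inequality \cite{hj}, the product of the $l$ largest singular values is submultiplicative. With \eqref{eq:w} and convexity of $1/y$, this gives
\begin{equation}\label{eq:horn}
\textstyle\sum_{i\le l}\ln v_i\le-\sum_{i\le l}k\gamma/y_i\qquad(l\le q).
\end{equation}
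The power limit gives $\Sigma:=\sum_{i\le q}y_i\le W+q/\tau$.

The function $\ell(e^z)$ is convex and increasing, so the weak majorization \eqref{eq:horn} implies
\[
\Phi\le\textstyle\sum_{i\le q}\ell(e^{-k\gamma/y_i})\le(\ln2)^2\,\Sigma/(k\gamma).
\]
The second inequality uses $\ln p\,\ln(1-p)\le(\ln2)^2$. To verify this, note that the derivative has the sign of $(1-p)\ln(1-p)-p\ln p$. That function is concave on $[0,\frac12]$ and vanishes at both ends, so by symmetry the maximum is at $p=\frac12$.

Lastly, \eqref{eq:horn} at $l=q$, the bound $v_i\ge\delta$ and Cauchy--Schwarz give $3q\ln\Lambda\ge k\gamma q^2/\Sigma$. Thus $q=O(\ln\Lambda/\Lambda)\,\Sigma$, and so $\Sigma\le(1+O(\ln\Lambda/\Lambda))W$. This is the bound required in Step~1. Since $\ln\Lambda/\Lambda=O(\epsilon)$, Theorem~\ref{th:long} follows from \eqref{eq:split}.

\subsection{Discussion}

The ratio $C^*(\infty)/C^*(0)$ compares the best assisted link with the best unassisted link under the same power limits. If $W$ grows in proportion to $M$, Theorem~\ref{th:opt} shows that it tends to $\max\{2,\tau^{1-K}\}$. This limit is finite, but exponential in the link length.

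For long links with $\tau\ge\tau_0$, the results locate the power needed for a large ratio at $W\asymp\Lambda P$. If $W/(\Lambda P)\to0$, the ratio is at most $2+o(1)$ by Theorem~\ref{th:long}. If $W/(\Lambda P)\to\infty$, take $M=W$ and run the construction of Theorem~\ref{th:opt} with $x=1$ and $b=1+\Lambda$. Then $\kappa\ge\tau/2$, and the ratio is at least
\[
\frac{\ln\big(W/(4bP)\big)-2}{2\tau^{K-1}\ln(W/P)+16},
\]
which diverges.

For $W=P$, \eqref{eq:long} shows that entanglement and joint detection become significant only when $\ln(M/P)$ is of order $1/(\eta\Lambda)$. The required number of modes is doubly exponential in the link length. Below it, $P\ln2/\Lambda$ amplified modes with heterodyne detection are asymptotically optimal.

\section{Conclusions}

We determined how the capacity of a multi-mode fiber link scales with modes, launch power, total power and entanglement when its phase-insensitive amplifiers are chosen optimally. The coefficient of the logarithmic growth found in \cite{source} can be raised from $1/(1+\Lambda)$ to $\max\{\tau,2\eta\}$, and no further. On long links, an advantage of more than two requires the fiber to carry a power of order $\Lambda P$ or more.

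Our bounds do not cover phase-sensitive amplifiers, non-Gaussian regenerators or fiber nonlinearity. Extending them to these cases, and charging the link for distributing the entanglement, remain open.

\end{document}
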